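\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title[Traces of Hecke operators for Maass forms]{Traces of Hecke operators for Maass forms:\\ the poles and the size of the class number series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

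\begin{abstract}
Conrey and Li, and then Li, expressed the trace of $T_n$ on an eigenspace of the Laplacian for $\Gamma_0(N)$ as a residue of a Dirichlet series $L_n(s)$ of class numbers. We prove such a formula for every level, every even character, every $n\ne0$ and every eigenvalue, and we continue the series to the whole plane. We then find the asymptotic mean square of $L_n(s)$ on every line $\Re s>5/8$. For $5/8<\Re s<3/4$ the series satisfies a functional equation in the mean, and the coefficients of the dual series are built from Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a positive integer and let $\chi$ be an even Dirichlet character modulo $N$. Write $\Gamma=\Gamma_0(N)$, and let $\iota(N)$ be its index in $SL_2(\Z)$. For $\lambda\ge0$, let $E_\lambda$ be the space of functions $f$ on the upper half-plane $\HH$ such that
\[
-y^2(f_{xx}+f_{yy})=\lambda f,\qquad
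f(\gamma z)=\chi(d)f(z)\quad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma,
\]
and such that $|f|^2$ is integrable on $\Gamma\backslash\HH$ for the hyperbolic measure $dz$. We write the distinct eigenvalues as $\lambda_j=\frac14+\kappa_j^2$, with $\kappa_j\ge0$ or $0<i\kappa_j\le\frac12$. The eigenvalue $0$ is included when $\chi$ is principal. If $\lambda=\frac14+\kappa^2>0$, then each $f\in E_\lambda$ is a cusp form,
\[
f(z)=\sqrt y\sum_{m\ne0}\rho_f(m)K_{i\kappa}(2\pi|m|y)e(mx),\qquad e(x)=e^{2\pi ix}.
\]
For any integer $n\neq0$ put
\[
(T_nf)(z)=\frac1{\sqrt{|n|}}\sum_{ad=n,\ d>0}\chi(a)\sum_{0\le b<d}f\Big(\frac{az+b}d\Big),
\]
where a matrix of negative determinant is applied to $\bar z$ instead of $z$. This operator is bounded on $L^2$ and preserves $E_\lambda$. Its trace there is denoted by $\tr_\lambda T_n$.

Conrey and Li \cite{CL} expressed $\tr_\lambda T_n$ as a residue of a Dirichlet series when $N$ is square free, and Li \cite{Li} took up the other levels. In both papers $\chi$ is principal, $n$ is positive and prime to $N$, and the series is studied for $\Re s>0$. For square free $N$ and principal $\chi$, Booker and Lee \cite{BL} obtained the continuation to the whole plane and allowed negative $n$ prime to $N$. They also pointed out that zeros of $\zeta$ can produce further poles. For general $N$ and $\chi$, an explicit trace formula with $n=\pm1$ is given in \cite{BLS}. We remove the restrictions on $N$, $\chi$ and $n$, and we then determine how large the continued series is.

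For a discriminant $d$, let $h_d$ be the number of proper classes of primitive forms of discriminant $d$ (positive forms if $d<0$). If $d>0$ is not a square, let $\epsilon_d>1$ be the least unit of norm one in the order of discriminant $d$. When $t^2-4n=dl^2$ with $l\ge1$, we use the weight
\[
\mu(t,l)=\frac{\iota(N)}{\iota(N/(N,l))}\sum_{\substack{x\bmod N\\ x^2-tx+n\equiv0\ (\mathrm{mod}\ N(N,l))}}\chi(x)
\]
from the Eichler--Selberg formula. Call $t\ge1$ \emph{admissible} if $D=t^2-4n$ is positive and not a square. For such $t$ put
\[
A(t)=\frac1{\sqrt D}\sum_{dl^2=D}\mu(t,l)h_d\ln\epsilon_d,\qquad
u_t=2\ln\frac{t+\sqrt D}{2\sqrt{|n|}}.
\]
For other $t$ put $A(t)=0$. We study the following two sums over admissible $t$:
\[
L_n(s)=\sum_t\sum_{dl^2=t^2-4n}\mu(t,l)\frac{h_d\ln\epsilon_d}{(dl^2)^s}=\sum_tA(t)D^{\frac12-s},
\qquad
\Phi_n(s)=\sum_tA(t)e^{(\frac12-s)u_t}.
\]
Under the hypotheses of \cite{CL}, $L_n$ is the series of that paper. For other levels the weights in the arXiv version of \cite{Li} need correction. For instance, when $N=9$ and $n=1$ they give $12^{-s}$ the coefficient $h_{12}\ln\epsilon_{12}$, although $\Gamma_0(9)$ has no element of trace $4$.

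Let $\PP$ be the set of ordered pairs $(\psi_1,\psi_2)$ of primitive characters, of conductors $q_1,q_2$, such that $q_1q_2\mid N$ and $\psi_1\psi_2=\chi$ on $(\Z/N\Z)^\times$. Put
\begin{equation}\label{Edef}
\E_{\psi_1,\psi_2}(\xi)=\sum_{\substack{N_1N_2=N\\ q_1\mid N_1,\ q_2\mid N_2}}\ \sum_{\substack{ad=n,\ d>0\\ (a,N_1)=(d,N_2)=1}}\psi_1(a)\psi_2(d)\Big|\frac da\Big|^{\xi},
\qquad \E=\sum_{\PP}\E_{\psi_1,\psi_2}.
\end{equation}
For $n>0$, let $\tr_k^{\rm hol}T_n$ be $n^{(1-k)/2}$ times the trace of the classical $n$th Hecke operator on the space $S_k(N,\chi)$ of holomorphic cusp forms. For $n<0$ let it be zero.

\begin{main}\label{thm1}
Let $N\ge1$, let $\chi$ be even, and let $n\ne0$. The series $L_n(s)$ and $\Phi_n(s)$ converge absolutely for $\Re s>1$ and continue meromorphically to $\mathbb C$, with simple poles only.

\textup{(a)} Every pole of $L_n$ in $\Re s>0$ is $\frac12$, or a point $\frac12\pm i\kappa_j$, or half of a nontrivial zero of $L(w,\psi_1\bar\psi_2)$ with $(\psi_1,\psi_2)\in\PP$. We have
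\begin{align*}
\tr_{\lambda_j}T_n&=2|n|^{i\kappa_j}\Res_{s=1/2+i\kappa_j}L_n(s)\qquad(\lambda_j\ne\tfrac14),\\
\tr_{1/4}T_n&=\Res_{s=1/2}L_n(s)+\frac14\E(0)+\frac14\sum_{(\psi,\psi)\in\PP}\E_{\psi,\psi}(0).
\end{align*}

\textup{(b)} If $s_0$ is not real and $0<\Re s_0<\frac12$, then
\[
2|n|^{s_0-1/2}\Res_{s=s_0}L_n(s)=\sum_{\PP}\E_{\psi_1,\psi_2}(s_0-\tfrac12)\ord_{w=2s_0}L(w,\psi_1\bar\psi_2).
\]

\textup{(c)} The poles of $\Phi_n$ in $\Re s<0$ lie among the points $1-k/2$, $k=3,4,\dots$, and
\[
\tr_k^{\rm hol}T_n=\Res_{s=1-k/2}\Phi_n(s)-\frac{(-1)^k}2\,\E\Big(\frac{k-1}2\Big).
\]
\end{main}

When $n=1$, the function $2\Phi_1$ is the logarithmic derivative of a Selberg zeta function, and Theorem \ref{thm1} agrees with its classical divisor. In that case the numbers $\E_{\psi_1,\psi_2}$ are positive, so the poles in (b), which are not listed in \cite{CL,Li}, do occur.

We show in Section 4 that the limit
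\[
\hat A(\nu)=\lim_{X\to\infty}\frac1X\sum_{t\le X}A(t)e(-\nu t)
\]
exists for every rational $\nu$, and we express it as an Euler product. For example, if $N=n=1$ and $(k,q)=1$, then $\hat A(k/q)=q^{-2}S(k,k;q)\prod_{p\mid q}(1-p^{-2})^{-1}$, where $S$ is the Kloosterman sum. The letter $\nu$ always denotes a rational number. Put $\X(w)=\zeta(w)/\zeta(1-w)$ and $s=\sigma+i\tau$.

\begin{main}\label{thm2}
Let $N,\chi,n$ be as in Theorem \ref{thm1}, and suppose that $L_n$ is not identically zero. For fixed $\sigma$, as $T\to\infty$,
\begin{equation}\label{mean}
\int_1^T|L_n(s)|^2d\tau\sim
\begin{cases}
\displaystyle T\sum_t|A(t)|^2D^{1-2\sigma},&\sigma>\frac34,\\[3mm]
\displaystyle T\ln T\sum_{0<\nu\le1}|\hat A(\nu)|^2,&\sigma=\frac34,\\[3mm]
\displaystyle T^{4-4\sigma}\,\frac{\pi^{4\sigma-3}}{4-4\sigma}\sum_{\nu>0}|\hat A(\nu)|^2\nu^{4\sigma-4},&\frac58<\sigma<\frac34.
\end{cases}
\end{equation}
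The three series converge to positive numbers. If $\frac58<\sigma<\frac34$, then for every finite set $\mathcal F$ of positive rationals
\begin{equation}\label{fe}
\lim_{T\to\infty}\frac1T\int_1^T\Big|\frac{L_n(s)}{\X(2s-1)}-\sum_{\nu\in\mathcal F}\hat A(\nu)\nu^{2s-2}\Big|^2d\tau
=\sum_{\nu>0,\ \nu\notin\mathcal F}|\hat A(\nu)|^2\nu^{4\sigma-4}.
\end{equation}
If $\frac12<\sigma\le\frac58$, then the third series in \eqref{mean} still converges, and the integral is at least $1+o(1)$ times the third expression.
\end{main}

Formula \eqref{fe} says that $L_n(s)=\X(2s-1)\sum_{\nu>0}\hat A(\nu)\nu^{2s-2}$ holds in the mean square sense. For the logarithmic derivative of the Selberg zeta function, Hashimoto \cite{Ha1,Ha2} has a bounded mean square when $\sigma>5/6$. We know of no earlier asymptotic formula for $\sigma\le3/4$, even when $N=n=1$. We expect the third formula in \eqref{mean} to hold for $1/2<\sigma<3/4$, but for $\sigma\le5/8$ we prove only the lower bound.

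The proof of Theorem \ref{thm2} draws on two lines of earlier work. The almost periodicity of $A(t)$ for $n=1$ was found by Bogomolny, Leyvraz and Schmit \cite{BoLS} and proved by Peter \cite{Pe}; see also Lukianov \cite{Lu}. We need a quantitative form, which we obtain in the manner of Soundararajan and Young \cite{SY}. For large $t$ we use Iwaniec's passage from the Selberg formula to the Kuznetsov formula \cite{Iw1}, as developed in \cite{LS,CG} and by Balog, Bir\'o, Harcos and Maga \cite{BBHM}. For $N=n=1$, Lemma \ref{long} below is a variant of \cite[Theorem 2]{BBHM}, and our limit $5/8$ has the same origin as their exponent $7/12$.

Section 2 collects the results that we quote. In Section 3 we compute the terms of the Selberg trace formula, and the outcome is Theorem \ref{TF}. Section 4 gives the Fourier expansion of $A(t)$. In Section 5 we bound smoothed sums of $A(t)$ in mean square (Theorem \ref{key}). Theorems \ref{thm1} and \ref{thm2} are deduced in Section 6.

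\section{The trace formulas}

Implied constants may depend on $N$, $n$, $\sigma$, a small $\ve>0$, a large exponent $J$, and fixed cut-off functions.

\subsection{The Selberg formula}
Let $g\in C_c^\infty(\R)$ be even and vanish for $|u|\le U_0=1+\ln|n|$. Put $h(r)=\int g(u)e^{iru}du$, and let $k(z,z')$ be the point-pair invariant with Selberg transform $h$. Define $G$ and $K$ by
\begin{gather*}
G\big(\sqrt{|n|}\,(e^{u/2}-\sgn(n)e^{-u/2})\big)=g(u),\\
K(\varrho)=\frac{k(z,z')}{\sqrt{|n|}}\quad\text{for}\quad\varrho^2=\frac{|n|\,|z-z'|^2}{\Im z\,\Im z'}+2|n|-2n.
\end{gather*}
The usual relation between $k$ and $g$ becomes
\begin{equation}\label{abel}
G(y)=\int_\R K\big(\sqrt{y^2+v^2}\big)\,dv.
\end{equation}

Let $\mathcal M_n$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n$ with $N\mid c$ and $(a,N)=1$. The product of $T_n$ with the operator defined by $k$ has kernel $\frac1{2\sqrt{|n|}}\sum_{\mathcal M_n}\chi(a)k(\gamma z,z')$. In adelic terms it is convolution with a function $\phi_\infty\phi_{\rm fin}$ on $GL_2$, compactly supported modulo the centre. Here $\phi_\infty$ depends only on $g$ and $\sgn n$, and $\phi_{\rm fin}$ does not depend on $g$. The trace formula, in the form of Gelbart and Jacquet \cite[Theorem 6.33]{GJ}, gives
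\begin{equation}\label{GJ}
\sum_jh(\kappa_j)\tr_{\lambda_j}T_n=C_1+C_2+C_3,
\end{equation}
with the following three terms.

The first is
\[
C_1=\frac1{2\sqrt{|n|}}\sum_{\{\gamma\}}\chi(a)\int_{\Gamma_\gamma\backslash\HH}k(\gamma z,z)\,dz.
\]
The sum is over the $\Gamma$-conjugacy classes in $\mathcal M_n$ that are scalar or have no rational eigenvalue, and $\Gamma_\gamma$ is the centralizer.

For the second, consider the principal series with Satake parameters $\psi_1(p)p^{-\xi}$ and $\psi_2(p)p^{\xi}$. Let $I_{\psi_1,\psi_2}(\xi)$ be its subspace of vectors of weight $0$, level $N$ and character $\chi$. This subspace has finite dimension, and it is zero unless $(\psi_1,\psi_2)\in\PP$. If $M(\xi)$ is the standard intertwining operator on it, then
\[
C_2=\frac1{4\pi}\sum_\PP\int_\R h(r)\tr\big(M(ir)^{-1}M'(ir)T_n\big)dr-\frac{h(0)}4\sum_{(\psi,\psi)\in\PP}\tr\big(M(0)T_n\big).
\]

The third comes from the nonscalar classes with rational eigenvalues $a,d$, where $ad=n$ and $d>0$. Their contribution is a sum of products of local integrals, and in each product at most one factor carries a logarithmic weight. The unweighted integral at infinity is $g(\ln|a/d|)=0$. Hence only the products weighted at infinity remain:
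\begin{equation}\label{C3}
C_3=\sum_{ad=n,\ d>0}B(a,d)\int_\R K(\varrho)\ln\varrho\,dv,\qquad\varrho=\sqrt{(a-d)^2+v^2}.
\end{equation}
Here $B(a,d)$ is the constant term of $\phi_{\rm fin}$, evaluated at $\operatorname{diag}(a,d)$. The character of an induced representation is the Mellin transform of the constant term. Summing over the inducing characters, we get
\begin{equation}\label{B}
\sum_{ad=n,\ d>0}B(a,d)|d/a|^\xi=\sum_\PP\tr\big(T_n\mid I_{\psi_1,\psi_2}(\xi)\big).
\end{equation}

\subsection{The Kuznetsov formula and some estimates}
For $N\mid c$ put
\[
S_\chi(m,m';c)=\sum_{x\bar x\equiv1\ (\mathrm{mod}\ c)}\chi(x)e\Big(\frac{mx+m'\bar x}c\Big).
\]
With $\sigma_0$ the divisor function, Weil's bound \cite[\S9]{KL} is
\begin{equation}\label{weil}
S_\chi(m,m';c)\ll\sigma_0(c)(m,m',c)^{1/2}c^{1/2}.
\end{equation}

Let $h$ be even, holomorphic and rapidly decreasing in $|\Im r|\le3/4$, and put $h^\flat(u)=\int_\R r\tanh(\pi r)h(r)\cos(ru)\,dr$. Let $m\ge1$ and $m'\ne0$. Set $Y(u)=\cosh\frac u2$ if $m'>0$ and $Y(u)=\sinh\frac u2$ if $m'<0$. If $f$ runs over an orthonormal basis of cusp forms, then
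\begin{multline}\label{kuz}
\sum_f\frac{\overline{\rho_f(m)}\rho_f(m')}{\cosh\pi\kappa_f}h(\kappa_f)+\int_\R e_{m,m'}(r)h(r)\,dr\\
=\frac{\delta_{m,m'}}{\pi^2}h^\flat(0)+\frac2{\pi^2}\sum_{N\mid c}\frac{S_\chi(m,m';c)}c\int_0^\infty\cos\Big(\frac{4\pi\sqrt{|mm'|}}cY(u)\Big)h^\flat(u)\,du.
\end{multline}
The Eisenstein density satisfies $e_{m,m'}(r)\ll(|mm'|(2+|r|))^\ve$; see \cite{KL,Yo}. Formula \eqref{kuz} is \cite[Theorem 9.3]{Iw2} for $\pm\Gamma_1(N)$, projected onto the character $\chi$. We have inserted the classical integrals
\begin{align*}
J_{2ir}(x)-J_{-2ir}(x)&=\frac{4\sinh\pi r}{\pi i}\int_0^\infty\cos(x\cosh v)\cos(2rv)\,dv,\\
K_{2ir}(x)\cosh\pi r&=\int_0^\infty\cos(x\sinh v)\cos(2rv)\,dv.
\end{align*}

We also use the spectral large sieve (\cite[Theorem 2]{DI}, \cite[Proposition 4.7]{Dr}),
\begin{equation}\label{sieve}
\sum_{|\kappa_f|\le T}\frac1{\cosh\pi\kappa_f}\Big|\sum_{m\le M}c_m\rho_f(\pm m)\Big|^2\ll M^\ve(T^2+M)\sum|c_m|^2,
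\end{equation}
and the following consequence of Weyl's law \cite[(11.5)]{Iw2}:
\begin{equation}\label{weyl}
\sum_{T\le\kappa_j\le T+1}\dim E_{\lambda_j}\ll T\ln T\qquad(T\ge2).
\end{equation}
Finally, if each real number $x_m$ is at distance at least $\delta_m$ from the others, then for any interval $I$ we have \cite{MV}
\begin{equation}\label{mv}
\int_I\Big|\sum c_me^{ix_m\tau}\Big|^2d\tau=\sum|c_m|^2\big(|I|+O(\delta_m^{-1})\big).
\end{equation}

\section{Computation of the terms of the trace formula}

For an integer matrix $\gamma$ put $\tilde\chi(\gamma)=\chi(a)$ if $N\mid c$, and $\tilde\chi(\gamma)=0$ otherwise. The following count is due to Oesterl\'e; see \cite{Po}.

\begin{lemma}\label{count}
Let $\gamma$ be a nonscalar integer matrix of trace $t$ and determinant $n$, and let $l=(b,c,a-d)$. Then
\[
\sum_{\delta\in\Gamma\backslash SL_2(\Z)}\tilde\chi(\delta\gamma\delta^{-1})=\mu(t,l).
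\]
\end{lemma}

\begin{proof}
The sum counts the points $v\in\mathbb P^1(\Z/N\Z)$ such that $\gamma v=xv$ for some $x$, each with weight $\chi(x)$. Put $e=(N,l)$. Since $\gamma$ is scalar modulo $e$, any such $x$ satisfies $x\equiv a\pmod e$. The same congruence follows from $Ne\mid x^2-tx+n$, for then $(a-x)/e$ is a root of a monic integer quadratic.

For $x\equiv a\pmod e$, the integer matrix $\gamma'=(\gamma-x)/e$ is nonzero modulo every prime dividing $N/e$. By the theory of elementary divisors, it annihilates exactly one point of $\mathbb P^1(\Z/(N/e)\Z)$ if $N/e$ divides $\det\gamma'=(x^2-tx+n)/e^2$, and none otherwise. Each point has $\iota(N)/\iota(N/e)$ lifts to $\mathbb P^1(\Z/N\Z)$.
\end{proof}

Thus $C_1$ is the corresponding sum for $SL_2(\Z)$, with each nonscalar class weighted by $\mu(t,l)$ and each scalar by $\iota(N)\chi(\sqrt n)$. The map $\gamma\mapsto[c,d-a,-b]$ identifies the $SL_2(\Z)$-classes of trace $t$ with the classes of forms of discriminant $t^2-4n$, and $l$ is the content of the form.

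\subsection{Identity and elliptic terms}
These occur only if $n>0$. For $t^2<4n$ put $H(t)=\sum_{dl^2=t^2-4n}\mu(t,l)\,2h_d/w_d$, where $w_d$ is the number of units. If $n$ is a square, put $H(\pm2\sqrt n)=-\iota(N)\chi(\sqrt n)/12$. The integrals for level one are evaluated in \cite[\S2]{BL}. They show that these classes contribute
\[
\sum_{t^2\le4n}H(t)\int_\R\frac{G(y)\,dy}{y^2+4n-t^2}.
\]
Write $t=2\sqrt n\cos\theta_t$ and use
\[
\frac{\cosh x}{\sinh^2x+\sin^2\theta}=2\sum_{m\ge1\text{ odd}}\frac{\sin m\theta}{\sin\theta}e^{-mx}\qquad(x>0).
\]
The contribution becomes
\begin{equation}\label{ell}
\sum_{m\text{ odd}}b_m\int_0^\infty g(u)e^{-mu/2}du,\qquad b_m=\frac1{\sqrt n}\sum_{t^2\le4n}H(t)\frac{\sin m\theta_t}{\sin\theta_t}.
\end{equation}

\subsection{Hyperbolic terms}
Let $t$ be admissible. An element $\gamma\in\mathcal M_n$ of trace $t$ is a translation or a glide reflection along a geodesic $S_\gamma$. Let $\ell_\gamma$ be the length of $\Gamma_\gamma\backslash S_\gamma$. The corresponding length for $SL_2(\Z)$ is $2\ln\epsilon_d$, where $dl^2=D$. Hence Lemma \ref{count} gives
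\begin{equation}\label{length}
\sum_{\{\gamma\},\ \tr\gamma=t}\chi(a)\ell_\gamma=2\sqrt D\,A(t).
\end{equation}
Diagonalizing $\gamma$ and using \eqref{abel}, we find
\[
|n|^{-1/2}\int_{\Gamma_\gamma\backslash\HH}k(\gamma z,z)\,dz=\ell_\gamma D^{-1/2}G(\sqrt D)=\ell_\gamma D^{-1/2}g(u_t).
\]
The traces $t$ and $-t$ contribute equally. For $n<0$ the trace $0$ contributes a multiple of $g(0)=0$. The rest of $C_1$ is therefore
\begin{equation}\label{hyp}
2\sum_tA(t)g(u_t).
\end{equation}

\subsection{The continuous spectrum}

\begin{lemma}\label{eis}
The trace of $T_n$ on $I_{\psi_1,\psi_2}(\xi)$ is $\E_{\psi_1,\psi_2}(\xi)$.
\end{lemma}

\begin{proof}
It suffices to treat generic $\xi$. Then Eisenstein series identify the space with the span of the functions $F(bz)$, $b\mid N/q_1q_2$. Here $F$ has parity $\psi_1(-1)$ and coefficients $\sum_{ad=m}\psi_1(a)\psi_2(d)(d/a)^\xi$ for $m\ge1$; see \cite{Yo}. The trace is $\psi_1(\sgn n)$ times a product of local traces. Let $p^k\parallel n$ and $p^e\parallel N/q_1q_2$, and put $\alpha=\psi_1(p)p^{-\xi}$, $\beta=\psi_2(p)p^\xi$.

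If $p\nmid N$, the local trace is $\sum_{i=0}^k\alpha^i\beta^{k-i}$. If $p\mid N$ and $k=0$, it is $e+1$. Suppose that $p\mid N$ and $k\ge1$, so that $T_{p^k}=T_p^k$. The functions $F_i=p^{-i/2}F(p^iz)$ satisfy
\[
T_pF_0=(\alpha+\beta)F_0-\alpha\beta F_1,\qquad T_pF_i=F_{i-1}\quad(i\ge1),
\]
and $\alpha\beta=0$ if $e=0$. Hence the local trace is $\alpha^k+\beta^k$. In each case this is the local factor of \eqref{Edef}.
\end{proof}

Note that $\E_{\psi_2,\psi_1}(-\xi)=\E_{\psi_1,\psi_2}(\xi)$, so $\E$ is even. Let $\Lambda(w,\psi)$ be the completed $L$-function of the primitive character inducing $\psi$, and put
\[
P(\xi)=\sum_\PP\E_{\psi_1,\psi_2}(\xi)\frac{\Lambda'}\Lambda(1+2\xi,\psi_1\bar\psi_2),\qquad \E_0=\sum_{(\psi,\psi)\in\PP}\E_{\psi,\psi}(0).
\]

\begin{lemma}\label{cont}
We have
\[
C_2=\frac1{4\pi}\int_\R h(r)W(ir)\,dr+\frac{h(0)}4\E_0,\qquad W(\xi)=R(\xi)-2P(\xi)-2P(-\xi).
\]
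The function $R$ is even and meromorphic, and its poles are simple and lie on $\Re\xi=\pm\frac12$. The function $W$ is regular on the imaginary axis, and $W(ir)\ll(2+|r|)^\ve$.
\end{lemma}

\begin{proof}
We use the standard factorization \cite[\S4]{GJ}
\[
M(\xi)=c_1c_2^{\,\xi}\,\frac{\Lambda(1-2\xi,\bar\psi_1\psi_2)}{\Lambda(1+2\xi,\psi_1\bar\psi_2)}\bigotimes_{p\mid N}R_p(\xi),
\]
with constants $c_1\neq0$ and $c_2>0$. The normalized local operator $R_p(\xi)$ is rational in $p^{-\xi}$. Its poles are simple and lie on $\Re\xi=-\frac12$, and its inverse is the operator $R_p(-\xi)$ for the pair $(\psi_2,\psi_1)$. Also $M(0)=-1$ when $\psi_1=\psi_2$.

It follows that $R_p^{-1}R_p'=-(R_p^{-1})'R_p$ has only simple poles, all on $\Re\xi=\pm\frac12$, and is bounded on the imaginary axis. By Lemma \ref{eis}, the quotient of $L$-functions contributes $-2P(\xi)-2P(-\xi)$ to $\sum_\PP\tr(M^{-1}M'T_n)$. Since $h$ is even, we may take for $R$ the even part of what remains. The poles of $P(\xi)$ and $P(-\xi)$ at $0$ cancel. The bound for $W$ follows from the classical bound for $L'/L$ on $\Re w=1$.
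\end{proof}

\subsection{Terms that fix a cusp}
Let $ad=n$ and $\ell=|a-d|$. If $\ell>0$, then \eqref{abel}, polar coordinates and the identity
\[
\int_0^{\theta_0}\frac{d\theta}{\cos\theta+\cos\theta_0}=-\frac{\ln\cos\theta_0}{\sin\theta_0}
\]
give
\[
\int_\ell^\infty\frac{G(y)}{y+\ell}\,dy=\int_\R K(\varrho)\ln(\varrho/\ell)\,dv=\int_\R K(\varrho)\ln\varrho\,dv.
\]
The second equality holds because $G(\ell)=0$. Letting $\ell\to0$, we see that the outer terms also agree for $\ell=0$. For $N=1$ we have $B(a,d)=1$, and \eqref{C3} then agrees with \cite[\S2]{BL}.

Put $a'=\max(|a|,d)$, $d'=\min(|a|,d)$ and $x=\sqrt{|n|}e^{u/2}$. Then $y=x-n/x$ and $y+\ell=(x+a')(x-\sgn(n)d')/x$. For $u\ge U_0$ it follows that
\[
\frac{dy}{y+\ell}=\frac12\Big(1+\sum_{m\ge1}\frac{(-a')^m+(\sgn(n)d')^m}{|n|^{m/2}}e^{-mu/2}\Big)du.
\]
By \eqref{B} and Lemma \ref{eis}, $\sum B(a,d)|d/a|^\xi=\E(\xi)=\E(-\xi)$. Hence
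\begin{equation}\label{cusp}
C_3=\int_0^\infty g(u)\Big(\frac{\E(0)}2+\sum_{m\ge1}\big((-1)^m\E(m/2)+b'_m\big)e^{-mu/2}\Big)du,
\end{equation}
where $b'_m=\sum B(a,d)(d'/\sqrt n)^m$ if $n>0$ and $m$ is odd, and $b_m'=0$ otherwise.

\begin{theorem}\label{TF}
If $g\in C_c^\infty(\R)$ is even and vanishes for $|u|\le U_0$, then
\[
2\sum_tA(t)g(u_t)=\sum_jh(\kappa_j)\tr_{\lambda_j}T_n-\sum_{m\ge0}\omega_m\int_0^\infty g(u)e^{-mu/2}du-\frac1{4\pi}\int_\R h(r)W(ir)\,dr.
\]
Here $\omega_m\ll(m+1)|n|^{m/2}$, $\omega_0=\frac12(\E(0)+\E_0)$, and
\[
\omega_m=(-1)^m\E(m/2)-2\tr^{\rm hol}_{m+1}T_n\qquad(m\ge2).
\]
\end{theorem}

\begin{proof}
Insert \eqref{ell}, \eqref{hyp}, \eqref{cusp} and Lemma \ref{cont} in \eqref{GJ}. As $\chi$ is even, there are no holomorphic forms of odd weight. It remains to check that $b_m+b_m'=-2\tr_{m+1}^{\rm hol}T_n$ for $n>0$ and odd $m\ge3$.

This is the Eichler--Selberg formula for arbitrary $N$, $\chi$ and $n$ \cite[Theorem 3]{Po}. There the place of $B(a,d)$ is taken by $\sum\varphi((N_1,N_2))\chi(x)$. The sum is over $N_1N_2=N$ such that $(N_1,N_2)$ divides both $a-d$ and $N/\operatorname{cond}\chi$, and $x\equiv a\pmod{N_1}$, $x\equiv d\pmod{N_2}$. By orthogonality this sum equals $\sum_{N_1N_2=N}\sum\chi_1(a)\chi_2(d)$, taken over characters $\chi_i$ modulo $N_i$ with $\chi_1\chi_2=\chi$. That is the coefficient of $|d/a|^\xi$ in $\E(\xi)$, so it equals $B(a,d)$.
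\end{proof}

\section{The Fourier expansion of the class number sums}

For $N\mid c$ and $\Re w>1$ put
\[
\NN_c(t)=\sum_{\substack{x\bmod c\\ x(t-x)\equiv n\ (\mathrm{mod}\ c)}}\chi(x),\qquad
\LL(w,t)=\iota(N)\frac{\zeta(2w)}{\zeta(w)}\sum_{N\mid c}\frac{\NN_c(t)}{c^w}.
\]
For $N=1$ this is Zagier's series \cite{Za}. A version for congruence groups with $n=1$ appears in \cite{AR}. By the Chinese remainder theorem,
\[
\LL(w,t)=\iota(N)\prod_p\LL_p(w,t),\qquad \LL_p(w,t)=\frac1{1+p^{-w}}\sum_{j\ge\ord_pN}\frac{\NN_{p^j}(t)}{p^{jw}},
\]
where $\NN_{p^j}$ is formed with the $p$-component of $\chi$.

\begin{lemma}\label{zag}
Let $t$ be admissible. Then $\LL(w,t)$ is holomorphic for $\Re w\ge\frac12$, and it is $O(t^{3/8+\ve}|w|)$ there. Moreover $A(t)=\LL(1,t)\ll t^\ve$.
\end{lemma}

\begin{proof}
If $p\nmid2ND$, then $\NN_{p^j}(t)=1+(\frac Dp)$ for $j\ge1$, so $\LL_p=(1-(\frac Dp)p^{-w})^{-1}$. For every $p$ we have $\NN_{p^j}(t)\ll p^{\min(j,\ord_pD)/2}$, so $\LL_p\ll1+\ord_pD$ for $\Re w\ge\frac12$. Thus $\LL(w,t)$ is the $L$-function of the character of $\Q(\sqrt D)$, multiplied by a holomorphic factor of size $O(t^\ve)$. The first bound follows from Burgess's estimate \cite[Theorem 12.9]{IK}, and the second from the trivial estimate at $w=1$.

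Let $E(z,w)$ be the Eisenstein series of $\Gamma$ at $\infty$, with trivial character. Up to conjugation by translations, an element of $\mathcal M_n$ of trace $t$ is determined by $c\ne0$ and $a\bmod c$. Its axis is a semicircle of radius $\sqrt D/(2|c|)$. Unfolding gives
\[
\sum_{\{\gamma\},\ \tr\gamma=t}\chi(a)\int_{\Gamma_\gamma\backslash S_\gamma}E(z,w)\frac{|dz|}y
=2\Big(\frac{\sqrt D}2\Big)^w\int_0^\pi(\sin\theta)^{w-1}d\theta\ \sum_{N\mid c}\frac{\NN_c(t)}{c^w}.
\]
The residue of $E$ at $w=1$ is $3/(\pi\iota(N))$. Comparing residues and using \eqref{length}, we obtain $A(t)=\LL(1,t)$.
\end{proof}

Let $\nu$ have denominator $q$, and let $\hat\NN_c(\nu)$ be the mean value of $\NN_c(t)e(-\nu t)$ over $t\in\Z$. It vanishes unless $q\mid c$. If $\nu=-k/c$, then sorting the residues $x$ by $(x,c)$ gives
\[
c\,\hat\NN_c(\nu)=\sum_{xy\equiv n\ (\mathrm{mod}\ c)}\chi(x)e\Big(\frac{k(x+y)}c\Big)
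=\sum_{\substack{b\mid(n,k,c)\\ (b,N)=1}}\chi(b)\,b\,S_\chi\Big(k,\frac{kn}{b^2};\frac cb\Big).
\]
Since $(k,c)=c/q$, \eqref{weil} yields $\hat\NN_c(\nu)\ll\sigma_0(c)q^{-1/2}$. The same holds for the local sums.

Replace $\NN_c(t)$ by $\hat\NN_c(\nu)$ in the definition of $\LL$. We get
\[
\hat\LL(w,\nu)=\iota(N)\prod_p\hat\LL_p(w,\nu_p),
\]
where $\nu_p$ is the $p$-component of $\nu$ in $\Q/\Z$. If $p\nmid nNq$, then $\hat\NN_{p^j}(0)=1-1/p$ for $j\ge1$, and the factor is $(1-p^{-1-w})/(1-p^{-2w})$. For any other $p$, with $p^e\parallel q$, the factor is $O((e+1)p^{-e(1/2+\Re w)})$ when $\Re w\ge\frac34$. Hence $\hat\LL$ is holomorphic for $\Re w\ge\frac34$, and
\begin{equation}\label{Lhat}
\hat\LL(w,\nu)\ll q^{-1/2-\Re w+\ve}\qquad(\tfrac34\le\Re w\le2).
\end{equation}
We now define
\begin{equation}\label{Ahat}
\hat A(\nu)=\hat\LL(1,\nu)\ll q^{-3/2+\ve},\qquad A_Q(t)=\sum_{0<\nu\le1,\ q\le Q}\hat A(\nu)e(\nu t).
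\end{equation}

\begin{lemma}\label{approx}
If $1\le Q\le X^{1/8}$, then $\sum_{X<t\le2X}|A(t)-A_Q(t)|^2\ll XQ^{-1+\ve}$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large, so that every $t>X$ is admissible. Let $\Psi$ be smooth on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1]$. Let $\tilde\Psi$ be its Mellin transform. Put $V=X^{7/8}$ and
\[
A^*(t)=\frac1{2\pi i}\int_{\Re w=1}\LL(1+w,t)\tilde\Psi(w)V^wdw.
\]
Moving the line to $\Re w=-\frac12$ and using Lemma \ref{zag}, we get $A^*(t)=A(t)+O(X^{-1/16+\ve})$ for $X<t\le2X$.

On the other hand, $A^*$ is a linear combination of the periodic functions $\NN_c$ with $c\le V$. Its frequencies therefore have $q\le V$, and its Fourier coefficients are given by the same integral with $\hat\LL$ in place of $\LL$. Move this line to $\Re w=-\frac14$. By \eqref{Lhat}, the coefficient at $\nu$ is
\[
\hat A(\nu)+O(V^{-1/4}q^{-5/4+\ve})\ll q^{-3/2+\ve}.
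\]

Now apply the large sieve \cite[Theorem 7.7]{IK}, in its dual form, to $A^*-A_Q$ on $(X,2X]$. The frequencies with $q\le Q$ give mean square $O(V^{-1/2})$. Those with $Q'<q\le2Q'$, where $Q\le Q'\le V$, give mean square $O((1+Q'^2/X)Q'^{-1+\ve})$. By the triangle inequality, the mean square of $A-A_Q$ is $O(Q^{-1+\ve}+X^{-1/8+\ve})$. Since $Q\le X^{1/8}$ and $\ve$ is arbitrary, the lemma follows.
\end{proof}

Lemma \ref{approx} shows that \eqref{Ahat} agrees with the definition of $\hat A$ in Section 1, and that
\begin{equation}\label{pars}
\lim_{X\to\infty}\frac1X\sum_{t\le X}|A(t)|^2=\sum_{0<\nu\le1}|\hat A(\nu)|^2<\infty.
\end{equation}

\begin{lemma}\label{nonzero}
If $A(t_0)\ne0$ for some $t_0$, then $\hat A(\nu)\ne0$ for some $\nu\in(0,1]$.
\end{lemma}

\begin{proof}
Let $p\mid N$. The series for $\LL_p(1,t)$ converges in $L^1(\Z_p)$, and uniformly near $t_0$. By Lemma \ref{zag} its value at $t_0$ is not zero. Hence one of its Fourier coefficients $\hat\LL_p(1,\nu_p)$ is not zero. For $p\nmid N$ take $\nu_p=0$. Then $\hat\LL_p(1,0)$ is positive, and it equals $1$ if $p\nmid n$. These components determine the required $\nu$.
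\end{proof}

\section{Estimation of smoothed sums}

Fix $\Omega\in C_c^\infty(\R)$, and let $T$ be large. Put
\[
S_U(\tau)=\sum_tA(t)\Omega(u_t-U)e^{-i\tau u_t},\qquad X=e^{U/2},\qquad\|S\|^2=\frac1T\int_T^{2T}|S(\tau)|^2d\tau.
\]
Since $u_t=\ln(t^2/|n|)+O(t^{-2})$, the sum is over $t\asymp X$.

For $\lambda>0$, the space $E_\lambda$ is the orthogonal sum of the spaces $V_F$ spanned by $F(bz)$, $b\mid N/N_F$. Here $F$ runs over the newforms with this eigenvalue and character, of levels $N_F\mid N$, normalized by $\rho_F(1)=1$. Each $V_F$ is stable under $T_n$, and $\rho_F(m)\ll m^{7/64+\ve}$ by \cite{Kim}. With $f$ running over an orthonormal basis of $V_F$, put
\[
\beta_F(m)=\frac1{\cosh\pi\kappa_F}\sum_f\rho_{T_nf}(m)\overline{\rho_f(m)}.
\]
In the rest of this section, sums over $F$ are restricted to $T/2\le\kappa_F\le3T$. Fix $\Psi\in C_c^\infty(1,2)$ with integral $1$.

\begin{lemma}\label{RS}
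For $M\ge1$ we have
\[
\tr(T_n\mid V_F)=\frac{\pi^2\iota(N)}{12M}\sum_m\Psi(m/M)\beta_F(m)+e_F,\qquad\sum_F|e_F|^2\ll\frac{T^{2+\ve}}M.
\]
\end{lemma}

\begin{proof}
A superscript $N$ means that the Euler factors at $p\mid N$ are omitted. For $f_1,f_2\in V_F$,
\begin{equation}\label{rs}
\sum_{m\ge1}\frac{\rho_{f_1}(m)\overline{\rho_{f_2}(m)}}{m^w}=Z(w;f_1,f_2)\frac{\zeta^N(w)L^N(w,\Ad F)}{\zeta^N(2w)},
\end{equation}
where $Z$ is the subsum over $m\mid N^\infty$. The adjoint $L$-function is entire \cite{GJ2}. All elements of $V_F$ have the same parity. Unfolding therefore shows that the residue of \eqref{rs} at $w=1$ is $12\cosh(\pi\kappa_F)\langle f_1,f_2\rangle/(\pi^2\iota(N))$.

Write $\rho_f(m)=\sum_{b\mid(m,N/N_F)}x_b\rho_F(m/b)$. For $m\mid N/N_F$ this is a unipotent triangular system with bounded coefficients. Hence
\[
\max_b|x_b|^2\ll Z(1;f,f)\ll\frac{\cosh(\pi\kappa_F)\langle f,f\rangle}{L^N(1,\Ad F)}.
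\]
Since $7/32<1/2$, the series $Z$ converges absolutely for $\Re w\ge\frac12$. For $f$ of norm one it follows that $Z(w;T_nf,f)\ll\cosh(\pi\kappa_F)/L^N(1,\Ad F)$ there. Mellin inversion and a shift to $\Re w=\frac12$ now give the stated formula, with
\[
e_F\ll\frac{M^{-1/2}}{L^N(1,\Ad F)}\int_\R|L^N(\tfrac12+iv,\Ad F)|\,(1+|v|)^{-J}dv.
\]
We have $L^N(1,\Ad F)\gg T^{-\ve}$ by \cite{HL}. It is therefore enough to know that
\[
\sum_F\frac{|L^N(\frac12+iv,\Ad F)|^2}{L^N(1,\Ad F)}\ll T^{2+\ve}(1+|v|)^{O(1)}.
\]

This estimate is due to Luo and Sarnak \cite[(33)]{LS} for $N=1$; for congruence groups see also \cite{AR}. We recall the argument. The analytic conductor is $O(T^2(1+|v|)^3)$, and
\[
L^N(w,\Ad F)=\zeta^N(2w)\sum_k\bar\chi(k)\rho_F(k^2)k^{-w}.
\]
The Euler factors at $p\mid N$ and their reciprocals converge absolutely and boundedly for $\Re w\ge\frac12$. Use the approximate functional equation \cite[Theorem 5.3]{IK}, with its weight written as a Mellin integral. This reduces the estimate to partial sums of the last series with $\Re w\ge\frac12$ and $k\le T^{1+\ve}(1+|v|)^2$. By the residue formula, $\langle F,F\rangle\cosh\pi\kappa_F\asymp L^N(1,\Ad F)$. The estimate thus follows from \eqref{sieve}, applied to coefficients supported on squares.
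\end{proof}

\begin{lemma}\label{long}
If $T\le X\le T^{50}$, then $\|S_U\|^2\ll T^{1/2+\ve}X^{1/2}$.
\end{lemma}

\begin{proof}
Put $g_+(u)=\Omega(u-U)e^{-i\tau u}$ and $h_+(r)=\int g_+(u)e^{iru}du$. For $|\Im r|\le1$ we have
\[
h_+(r)\ll e^{U|\Im r|}(1+|r-\tau|)^{-J}.
\]
Theorem \ref{TF} with $g(u)=g_+(u)+g_+(-u)$ gives
\[
2S_U(\tau)=\sum_F\tr(T_n\mid V_F)h_+(\kappa_F)+O(T^\ve).
\]
By Cauchy's inequality and \eqref{weyl}, any numbers $c_F$ satisfy
\begin{equation}\label{triv}
\Big\|\sum_Fc_Fh_+(\kappa_F)\Big\|^2\ll\ln T\sum_F|c_F|^2.
\end{equation}
Hence $\|S_U\|^2\ll T^{2+\ve}$, which suffices if $X\ge T^3$.

Suppose that $X<T^3$, and put $M=T^{3/2}X^{-1/2}$. By Lemma \ref{RS} and \eqref{triv}, the terms $e_F$ contribute $O(T^{2+\ve}/M)$ to $\|S_U\|^2$, which is acceptable. It remains to prove that
\begin{equation}\label{goal}
\Big\|\sum_F\beta_F(m)h_+(\kappa_F)\Big\|^2\ll T^\ve\Big(T+\frac{MX}T\Big)\qquad(M<m<2M).
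\end{equation}

We have $\rho_{T_nf}(m)=\sum_{b\mid(m,n)}\chi(b)\rho_f(mn/b^2)$. For each $m'=mn/b^2$ apply \eqref{kuz} to
\[
h(r)=\big(h_+(r)-h_+(-r)\big)\coth\pi r.
\]
This function is even and holomorphic for $|\Im r|<1$. It equals $h_+(r)+O(T^{-J})$ on $[T/2,3T]$, and by \eqref{sieve} the cusp forms outside this range are negligible. The Eisenstein term is $O(T^\ve)$. Fourier inversion gives $h^\flat(u)=2\pi i\,g_+'(u)$ for $u\ge0$, so there is no diagonal term. We are left with a constant multiple of $\sum_CI_C(\tau)$, where $C=1,2,4,\dots$ and
\[
I_C(\tau)=\int\mathcal K(u)g_+'(u)\,du,\qquad
\mathcal K(u)=\sum_{\substack{C\le c<2C\\ N\mid c}}\frac{S_\chi(m,m';c)}c\cos\Big(\frac{4\pi\sqrt{|mm'|}}cY(u)\Big).
\]

Let $|\cdot|_2$ denote the $L^2$ norm on the support of $g_+$, where $Y$ and its derivatives are of order $X$. Put
\[
\Pi=\frac{MX}C,\qquad\Xi=(CM)^\ve\Big(1+\frac C{\sqrt{MX}}\Big).
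\]
The frequencies $\pm4\pi\sqrt{|mm'|}/c$ are $\gg M/C^2$ apart, and $\sum_c|S_\chi(m,m';c)/c|^2\ll(CM)^\ve$ by \eqref{weil}. So \eqref{mv}, in the variable $Y$, gives $|\mathcal K|_2\ll\Xi$. If $\Pi\ge1$, it also gives
\[
|\mathcal K'|_2+|\mathcal K''|_2\ll\Xi\,\Pi^2.
\]
The last bound remains true if $\Pi<1$. Indeed, the first two derivatives of each cosine are then $O(\Pi^2)$, and $\sum_c|S_\chi(m,m';c)/c|\ll(CM)^\ve C^{1/2}\le\Xi$.

Apply Plancherel's theorem to $I_C$, first as it stands and then after two integrations by parts. We obtain
\[
T^{1/2}\|I_C\|\ll T\,\Xi\min(1,\Pi^2/T^2).
\]
The sum of this bound over $C$ is, up to $T^\ve$, its value at $C=MX/T$. Hence the sum is $O(T^\ve(T+\sqrt{MX}))$, which proves \eqref{goal}.
\end{proof}

For an asymptotic formula we cannot afford the factor $T^\ve$ when $X$ is close to $T$. Lemma \ref{approx} removes it.

\begin{theorem}\label{key}
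If $T\le X\le T^{50}$, then $\|S_U\|^2\ll T(X/T)^{1/2+\ve}$.
\end{theorem}

\begin{proof}
Put $H=X/T$. If $H\ge X^{1/20}$, use Lemma \ref{long}. Otherwise take $Q=H^2$. By \eqref{mv} and Lemma \ref{approx}, the sum formed with $A-A_Q$ has squared norm
\[
\ll H\cdot XQ^{-1+\ve}=TH^{2\ve}.
\]
In the sum formed with $A_Q$ we may replace $u_t$ by $\ln(t^2/|n|)$, at a cost of $O(T/X)$. Put $\Omega_1(y)=\Omega(\ln(y^2/|n|))$ for $y>0$. By Poisson summation the sum becomes
\[
|n|^{i\tau}\sum_{\nu\in\Q,\ q\le Q}\hat A(\nu)\int_0^\infty\Omega_1(x/X)x^{-2i\tau}e(\nu x)\,dx.
\]
Unless $\nu$ is positive and $\nu\asymp1/H$, integration by parts bounds the integral by $O(X(T+|\nu|X)^{-J})$. These terms are negligible.

Let $\mathcal A(x)$ be the sum of $\hat A(\nu)e(\nu x)$ over the remaining $\nu$. They are at least $Q^{-2}\ge1/X$ apart. The number with denominator $q$ is $O(q/H)$, and it is zero unless $q\gg H$. By Plancherel's theorem for the Mellin transform, \eqref{mv} and \eqref{Ahat}, their contribution has squared norm
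\[
\ll\frac1T\int_0^\infty|\Omega_1(x/X)\mathcal A(x)|^2x\,dx\ll\frac{X^2}T\sum_{q\gg H}\frac qH\,q^{-3+\ve}\ll TH^\ve.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}

Write $\xi=s-\frac12$. Fix a smooth nondecreasing function $\eta$ with $\eta(u)=0$ for $u\le0$ and $\eta(u)=1$ for $u\ge1$. For $U\ge U_0$ put
\[
\Phi^U(s)=\sum_tA(t)\eta(u_t-U)e^{-\xi u_t},\qquad\Theta(x)=\frac{e^{-xU}}x\int_0^1\eta'(u)e^{-xu}du.
\]
Then $\Theta(x)=\int\eta(u-U)e^{-xu}du$ for $\Re x>0$. The only pole of $\Theta$ is at $0$, with residue $1$. In any right half-plane,
\begin{equation}\label{theta}
\Theta(x)\ll e^{-U\Re x}|x|^{-1}(1+|x|)^{-J}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Absolute convergence follows from Lemma \ref{zag}. Let $\Re s>1$. Apply Theorem \ref{TF} to the functions
\[
e^{-\xi|u|}\big(\eta(|u|-U-k)-\eta(|u|-U-k-1)\big),\qquad k=0,1,2,\dots,
\]
and add the results. All sums converge absolutely, and we get
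\begin{multline}\label{expl}
2\Phi^U(s)=\sum_j\big(\Theta(\xi-i\kappa_j)+\Theta(\xi+i\kappa_j)\big)\tr_{\lambda_j}T_n\\
-\sum_{m\ge0}\omega_m\Theta\Big(\xi+\frac m2\Big)-\frac1{2\pi}\int_\R\Theta(\xi-ir)W(ir)\,dr.
\end{multline}
The difference $\Phi_n-\Phi^U$ is entire. By \eqref{theta} and \eqref{weyl}, the two series converge locally uniformly on $\mathbb C$ away from their poles.

The last integral, with its factor $1/2\pi$, defines a holomorphic function $I(\xi)$ off the imaginary axis. Since $W$ is regular on that axis, we may indent the path to the left near any point of it. This shows that $I$ continues holomorphically from $\Re\xi>0$ across the axis, and that its continuation to $\Re\xi<0$ is $I(\xi)+W(\xi)$.

Thus $2\Phi_n$ is meromorphic on $\mathbb C$, and its principal parts are sums of the following:
\begin{itemize}
\item simple poles at $\xi=i\kappa_j$ and at $\xi=-i\kappa_j$, each with residue $\tr_{\lambda_j}T_n$;
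\item simple poles at $\xi=-m/2$, with residue $-\omega_m$;
\item the principal parts of $-W(\xi)$ in $\Re\xi<0$.
\end{itemize}
By Lemma \ref{cont} the last poles are simple. Off the line $\Re\xi=-\frac12$ they are the poles of $2P(\xi)$, which occur where $2s=1+2\xi$ is a zero of some $\Lambda(w,\psi_1\bar\psi_2)$. The residue there is the right side of (b). At $\xi=0$ the total residue is $2\tr_{1/4}T_n-\omega_0$. Part (c) follows from the value of $\omega_{k-1}$ in Theorem \ref{TF}.

Finally, $D=|n|e^{u_t}(1-\sgn(n)e^{-u_t})^2$. Hence
\[
L_n(s)=|n|^{1/2-s}\sum_{m\ge0}\binom{1-2s}m(-\sgn n)^m\Phi_n(s+m).
\]
As $\min u_t>0$, the terms decrease exponentially, so this formula continues $L_n$ to $\mathbb C$ with simple poles. The terms with $m\ge1$ are holomorphic for $\Re s>0$. This gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{Ahat}, the third series in \eqref{mean} is $\ll\sum_{k,q\ge1}q^{1-4\sigma+\ve}k^{4\sigma-4}$, so it converges for $\frac12<\sigma<\frac34$. The other two converge by \eqref{pars}. All three are positive by Lemma \ref{nonzero}. The case $\sigma>1$ follows from absolute convergence. In the first three steps we assume that $\frac58<\sigma\le1$ and $T\le\tau\le2T$. It suffices to treat such ranges, since we can add them dyadically.

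\emph{Step 1: the tail.} Fix $R\ge1$ and put $U=2\ln(RT)$. Let $k_0$ be the largest integer with $U+k_0\le100\ln T$. Take $\Omega(u)=(\eta(u)-\eta(u-1))e^{(1/2-\sigma)u}$. Then
\[
\Phi^U(s)=\sum_{0\le k<k_0}e^{(1/2-\sigma)(U+k)}S_{U+k}(\tau)+\Phi^{U+k_0}(s).
\]
By \eqref{expl} and \eqref{theta}, the last term is $O(T^{2-100(\sigma-1/2)})$. Here the finitely many imaginary $\kappa_j$ contribute $O(T^{50-J})$. Theorem \ref{key} now gives
\begin{equation}\label{tail}
\|\Phi^U\|\ll T^{3/2-2\sigma}\sum_{k\ge0}(Re^{k/2})^{5/4-2\sigma+\ve}+T^{-10}\ll R^{-\delta}T^{3/2-2\sigma}
\end{equation}
for large $T$, with some $\delta=\delta(\sigma)>0$. This is the only place where we need $\sigma>\frac58$.

We also have
\begin{equation}\label{diff}
D^{-\xi}-|n|^{-\xi}e^{-\xi u_t}\ll\tau\,t^{-1-2\sigma}.
\end{equation}
By \eqref{pars} and analytic continuation it follows that
\begin{equation}\label{split}
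L_n(s)=\sum_tA(t)\big(1-\eta(u_t-U)\big)D^{-\xi}+|n|^{-\xi}\Phi^U(s)+O(T^{1-2\sigma}).
\end{equation}

\emph{Step 2: the range $\sigma\ge\frac34$.} Take $R=1$. By \eqref{mv}, the finite sum in \eqref{split} has squared norm
\[
\sum_t|A(t)|^2\big(1-\eta(u_t-U)\big)^2D^{1-2\sigma}\big(1+O(t/T)\big).
\]
By \eqref{pars}, this tends to $\sum|A(t)|^2D^{1-2\sigma}$ if $\sigma>\frac34$. If $\sigma=\frac34$, it is asymptotic to $\ln T\sum_{0<\nu\le1}|\hat A(\nu)|^2$. By \eqref{tail}, the other terms have norm $o(1)$ in the first case and $O(1)$ in the second. The first two formulas in \eqref{mean} follow.

\emph{Step 3: the range $\frac58<\sigma<\frac34$.} Put
\[
\Omega_R(y)=\eta\Big(\ln\frac{R^2y^2}{|n|}\Big)-\eta\Big(\ln\frac{y^2}{R^2|n|}\Big)\qquad(y>0).
\]
Then $0\le\Omega_R\le1$, and $\Omega_R(y)\to1$ as $R\to\infty$. In the finite sum in \eqref{split}, the part with weight $1-\eta(u_t-2\ln(T/R))$ has norm $O((T/R)^{3/2-2\sigma})$, by \eqref{mv}. In the rest we replace $u_t$ by $\ln(t^2/|n|)$ and $D$ by $t^2$, at a cost of $O_R(T^{1-2\sigma})$. We then replace $A$ by $A_Q$, with $Q$ fixed, using \eqref{mv} and Lemma \ref{approx}. After decreasing $\delta$, we obtain
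\begin{equation}\label{mid}
\limsup_{T\to\infty}T^{2\sigma-3/2}\Big\|L_n(s)-\sum_tA_Q(t)\Omega_R(t/T)t^{1-2s}\Big\|=O(R^{-\delta})+O_R(Q^{-1/3}).
\end{equation}

By Poisson summation, the sum over $t$ equals
\[
\sum_{\nu\in\Q,\ q\le Q}\hat A(\nu)\int_0^\infty\Omega_R(x/T)x^{1-2s}e(\nu x)\,dx.
\]
The $\nu$ outside a fixed compact subset of $(0,\infty)$ contribute $O_{R,Q}(T^{-J})$ in all. For each of the finitely many others, the stationary point is $x=\tau/(\pi\nu)$. By stationary phase and Stirling's formula, the integral is
\[
\X(2s-1)\Big(\nu^{2s-2}\,\Omega_R\Big(\frac\tau{\pi\nu T}\Big)+o(1)\Big),\qquad\text{and}\qquad|\X(2s-1)|^2\sim\Big(\frac\tau\pi\Big)^{3-4\sigma}.
\]
Divide the sum by $\X(2s-1)$ and subtract $\sum_{\nu\in\mathcal F}\hat A(\nu)\nu^{2s-2}$. By the Riemann--Lebesgue lemma, the squared norm of the result tends to
\[
\sum_{\nu>0}|\hat A(\nu)|^2\nu^{4\sigma-4}\int_1^2\Big|1_{q\le Q}\,\Omega_R\Big(\frac y{\pi\nu}\Big)-1_{\nu\in\mathcal F}\Big|^2dy.
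\]
Let $Q\to\infty$ and then $R\to\infty$. Dominated convergence and \eqref{mid} give \eqref{fe}. The third formula in \eqref{mean} follows from the case $\mathcal F=\emptyset$ by partial integration.

\emph{Step 4: the range $\frac12<\sigma\le\frac58$.} Put $\mathcal G(s)=L_n(s)/\X(2s-1)$. On the line $\Re s=\frac7{10}$, \eqref{fe} and Cauchy's inequality give
\begin{equation}\label{coef}
\lim_{T\to\infty}\frac1T\int_1^T\mathcal G(s)\nu^{2-2s}d\tau=\hat A(\nu)\qquad(\nu>0).
\end{equation}
In the region $\sigma\le\Re s\le\frac7{10}$, $\tau\ge1$, the function $\mathcal G$ is holomorphic. There \eqref{expl}, \eqref{weyl} and \eqref{diff} give $L_n(s)\ll\tau^{1+\ve}$, so $\mathcal G(s)\ll\tau^{9/10+\ve}$. By Cauchy's theorem, \eqref{coef} also holds on the line $\Re s=\sigma$.

Fix $b>0$. On $[T,(1+b)T]$ any finite family of the functions $\nu^{2i\tau}$ is asymptotically orthogonal. Bessel's inequality therefore gives
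\[
\liminf_{T\to\infty}\frac1{bT}\int_T^{(1+b)T}|\mathcal G(\sigma+i\tau)|^2d\tau\ge\sum_{\nu>0}|\hat A(\nu)|^2\nu^{4\sigma-4}.
\]
Insert the weight $|\X(2s-1)|^2\sim(\tau/\pi)^{3-4\sigma}$, add over consecutive intervals, and let $b\to0$. This is the stated lower bound.
\end{proof}

\end{document}
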